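\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {3.25ex \@plus1ex \@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\sffamily\large\bfseries Flip Diffusion in Dodecagonal Quasicrystals:\\
Conservation Laws and Exact Results}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We analyse flip diffusion in the Frank-Kasper type dodecagonal model
simulated by Roth and G\"ahler. They saw its low-energy flips, which turn
rhombi into hexagons and back, go mostly back and forth, and left open
whether long-range tile diffusion is merely too slow to be seen. We show that
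it is forbidden by an infinite family of conservation laws. Under these flips
every rhombus and hexagon of a quasicrystal stays in a bounded cage, unless
their density is exactly $2/\sqrt3-1$. At that density the exception is real:
the whole quasicrystal can slide. The atomic motion is mapped exactly onto an
exchange process on two triangular lattices. This gives the diffusion constant
along the periodic axis, and a necessary and sufficient condition for atomic
diffusion in the plane of a pinned periodic cell.

\section{Introduction}

Quasicrystals admit local rearrangements, called flips, which cost little
energy. Kalugin and Katz~\cite{kk} proposed that successive flips carry atoms
over long distances. Simulations of rhombus and rhombohedron tilings support
this idea~\cite{js,dd}. In models with interacting particles, the flips with
the highest barriers can form a bottleneck~\cite{eng}.

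Roth and G\"ahler~\cite{rg,rg2} tested the mechanism by molecular dynamics in
a three-dimensional dodecagonal structure~\cite{gae,dzu}. They found that
flips occur, and that in thick samples they need half-vacancies as catalysts.
The flips between rhombi and hexagons have barriers of at most about $0.5$ in
reduced units, whereas creating a pair of rhombi costs $5.4$ per
period~\cite{rg}. Since the cheap flips appeared to percolate, long-range tile
diffusion was expected. Instead, tiles and atoms mostly went back and forth.
The reason, and the values of the diffusion constants, were left open.

The geometry of these tilings has been studied in some detail. Oxborrow and
Henley~\cite{oh} used travelling rhombi to rearrange square-triangle tilings.
Imp\'eror-Clerc et al.~\cite{imp} showed that rhombi and hexagons carry a
topological charge $\pm1$ whose total is conserved by local moves. Fernique
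and Sizova~\cite{fs} noted that triangles keep a lattice position under flips.
Ulug\"ol et al.~\cite{ulu} computed the entropy of hexagonal defects. None of
this confines a rhombus or a hexagon to a bounded region.

Here we show that the cheap flips conserve much more than the total charge.
Each rhombus or hexagon keeps a point of a two-dimensional lattice, and each
vertex keeps an integer. A sum rule connects the two. These laws do not depend
on the flip rates or on any catalyst, and they settle the question of tile
diffusion by the cheap flips.

Section 2 describes the model. The conservation laws and their consequences
are derived in Section 3, and the diffusion constants are treated in
Section 4. We conclude in Section 5.

\section{Description of the Model Structures}

We identify the quasiperiodic plane with $\mathbb C$ and put
\[
\xi=e^{i\pi/6},\qquad \tau=2-\sqrt3=\tan15^\circ,\qquad
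\Lambda=\mathbb Z[\xi^2].
\]
The tiles are triangles, squares, $30^\circ$ rhombi, and hexagons whose angles
alternate between $90^\circ$ and $150^\circ$. They meet edge to edge. Each edge
is a unit vector $\xi^k$, and is called even or odd according to $k$. The
vertices lie in $\mathbb Z[\xi]=\Lambda\oplus\xi\Lambda$. The
perpendicular-space image of $r=x+\xi y$, with $x,y\in\Lambda$, is
$r^*=x-\xi y$. Thus the star map keeps even edges and reverses odd ones.

There are two kinds of flips~\cite{rg}. Each creates or removes one vertex,
the \emph{site} of the flip.
\begin{itemize}
\item A \emph{hexagon flip} fills a hexagon with a square at one right-angled
corner, a rhombus at the opposite corner and two triangles, or undoes such a
filling.
\item A \emph{pair flip} replaces a square and an adjacent triangle by a
triangle and two rhombi, or the reverse. The corner of the original triangle
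away from the square is the \emph{apex}.
\end{itemize}
In an infinite tiling we allow any history with finitely many flips in each
bounded region and time interval.

Fill all hexagons in any way, and extend the star map affinely over each tile.
This gives the phason field $w(r)$. On a triangle its derivative is $\pm1$. On
a parallelogram it interchanges the two perpendicular diagonals, whose lengths
have ratio $1$ or $1/\tau$. Hence, in every tiling,
\begin{equation}
|w(r)-w(r')|\le|r-r'|/\tau. \label{lip}
\end{equation}
A tiling has \emph{phason strain} $E$, a real $2\times2$ matrix, if
$w(r)=Er+o(|r|)$. We always assume that the initial tiling has a strain with
$\|E\|<\tau$. A dodecagonal quasicrystal has $E=0$. In a periodic tiling,
$EL=L^*$ for each period $L$.

The atoms form vertical chains with one atom per period $c$~\cite{gae,rg}.
Each vertex carries a straight column of two chains, at heights $c/4$ and
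$3c/4$. At height $0$ there are atoms at the midpoints of even edges, at the
centres of odd triangles, and at two points in each square, a quarter of an
edge inward from the midpoints of its odd edges. The layer at height $c/2$ is
the same with even and odd interchanged. A hexagon holds the same atoms as any
of its fillings, with the inner column made jagged. In a flip, one column
moves up or down by $c/4$ and changes between straight and jagged. The other
atoms inside the flipped region shift only slightly.

This decoration has a simpler description. Define
\[
q_1(r)=r+\tau^2w(r),\quad q_2(r)=r-\tau^2w(r),\qquad
\Lambda_1=2\tau\Lambda,\quad \Lambda_2=2\tau\xi\Lambda .
\]
For $u\in\mathbb Z[\xi]$ we write $q_{1,2}(u)=u\pm\tau^2u^*$, whether or not
$u$ is a vertex.

\begin{lemma}\label{bil}
The map $u\mapsto(q_1(u),q_2(u))$ is a bijection from $\mathbb Z[\xi]$ to
$\Lambda_1\times\Lambda_2$. In a tiling with filled hexagons, $q_1$ maps the
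vertices and the atoms at height $0$ bijectively onto $\Lambda_1$, and $q_2$
maps the vertices and the atoms at height $c/2$ bijectively onto $\Lambda_2$.
\end{lemma}

\begin{proof}
Since $1+\tau^2=4\tau$ and $1-\tau^2=2\sqrt3\,\tau$, we have for $u=x+\xi y$
\[
q_1=2\tau\,(2x+\sqrt3\,\xi y),\qquad
q_2=2\tau\xi\,(\sqrt3\,\xi^{-1}x+2y).
\]
The numbers $\sqrt3\,\xi^{\pm1}=1+\xi^{\pm2}$ lie in $\Lambda$, and the
determinant is $4-3=1$. This proves the first claim.

By (\ref{lip}), $\tau^2w$ is a contraction, so $q_1$ is a homeomorphism of the
plane. In units of the spacing of $\Lambda_1$, it gives even edges length $2$
and odd edges length $\sqrt3$. Besides its corners, the image of a tile
therefore contains these lattice points: the midpoints of the even edges, the
centre if it is an odd triangle, and two interior points if it is a
$2\times\sqrt3$ rectangle. These are the images of the atoms listed above. The
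case of $q_2$ is the same.
\end{proof}

Each chain thus has an \emph{address} in the disjoint union of $\Lambda_1$ and
$\Lambda_2$. In a straight column at $u$, we give the address $q_1(u)$ to the
chain at height $c/4$ and $q_2(u)$ to the other one.

A flip leaves $q_1,q_2$ unchanged on the boundary of the flipped region, so
the region contains the same addresses before and after. The atoms that shift
slightly keep their addresses, and the moving column consists of the chains
$q_1(u)$ and $q_2(u)$. For example, in the pair flip on the square $[0,1]^2$
with a triangle on top, $u=\xi^2$ is formed from the atoms at $(\frac12,1)$ and
$(\frac12,\frac34)$, and the others shift by less than $0.08$. Following the
heights gives the rule
\begin{quote}
(X) A flip at $u$ exchanges the chains at $q_1(u)$ and $q_2(u)$ for one of its
two vertical directions, and changes no address for the other.
\end{quote}
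The \emph{exchange graph} $G$ has the addresses as nodes, and a bond from
$q_1(u)$ to $q_2(u)$ for each site $u$ at which a flip occurs. An atom never
leaves its component of $G$.

\section{Results for the Flip Dynamics}

We call rhombi and hexagons \emph{defects}. A hexagon flip turns one defect
into another, and we regard the two as the same object. A rhombus spanned by
$\xi^k$ and $\xi^{k+1}$ has the sign $\sigma=(-1)^k$; this is the charge of
Ref.~\cite{imp}. The three fillings of a hexagon differ by $120^\circ$
rotations, so their rhombi have a common sign, which we give to the hexagon.

The \emph{anchors} of a defect are the two acute corners of a rhombus, or the
three right-angled corners of a hexagon. Its position $X$ is the mean of its
anchors, and $X^*$ is the mean of their star images. Put
\[
h_\sigma(r)=w(r)+i\sigma\tau r .
\]
This map multiplies even edges by $1+i\sigma\tau$, and odd edges by
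$-1+i\sigma\tau=-\xi^{-\sigma}(1+i\sigma\tau)$. It therefore sends vertices and
edges to points and bonds of the triangular lattice
$H_\sigma=(1+i\sigma\tau)\Lambda$, which has area $2\sqrt3\,\tau$ per point.

Finally, let $\nu(v)$ be the number of tiles at a vertex $v$ that are not
triangles. Exactly these tiles change the parity of the edges around $v$, so
$\nu(v)$ is even. We define the \emph{index}
\[
\ind(v)=1-\nu(v)/2,
\]
and call $v$ a \emph{pin} if $\ind(v)\ne0$. A vertex with six triangles has
index $1$, and one with four squares has index $-1$.

\begin{theorem}[Conservation laws]\label{cons}
\emph{(a)} All anchors of a defect of sign $\sigma$ have the same image under
$h_\sigma$, namely the \emph{label} $X^*+i\sigma\tau X\in H_\sigma$. Hexagon
flips preserve the sign and the label of every defect.

\emph{(b)} Flips create and remove only vertices of index $0$. A hexagon flip
changes no index, so it leaves all pins in place. The creation of a pair of
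rhombi lowers the index of the apex by one and changes no other index.
\end{theorem}

\begin{proof}
(a) Two anchors differ by $\xi^k(1+\xi)$ with $(-1)^k=\sigma$. Since
$1-\xi=-i\tau(1+\xi)$, their images differ by
$\sigma\xi^k[(1-\xi)+i\tau(1+\xi)]=0$. A hexagon shares two anchors with the
rhombus of each filling.

(b) In a filled hexagon, each of the six corners belongs to exactly one of the
square and the rhombus. So each receives one tile that is not a triangle, as
it did from the empty hexagon. The inner vertex has $\nu=2$. In a pair flip,
each corner of the square trades the square for one rhombus. The apex gains
two rhombi, and the new vertex has $\nu=2$.
\end{proof}

By (a), a defect that travels a distance $d$ must move by exactly $\tau d$ in
perpendicular space. It can go far only if the phason field changes
accordingly, and this is what the pins prevent. The next result shows that
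pins are almost unavoidable.

\begin{theorem}[Sum rule]\label{sum}
Let $m_\sigma(h)$ be the number of defects with sign $\sigma$ and label $h$.
For both signs and every $h\in H_\sigma$,
\begin{equation}
m_\sigma(h)+\sum_{v:\,h_\sigma(v)=h}\ind(v)=1. \label{rule}
\end{equation}
\end{theorem}

\begin{proof}
Complex conjugation interchanges the signs, so take $\sigma=+$. By
Theorem~\ref{cons} we may fill all hexagons. Since $\|E\|<\tau$, the maps
$sw(r)+i\tau r$, $0\le s\le1$, form a proper homotopy. Hence $h_+$ is proper
and has degree one.

The map $h_+$ turns odd edges by $150^\circ$ more than even ones. Consider a
tile corner of angle $\theta$, traversed counterclockwise. For a triangle the
image angle is $60^\circ$. For another tile it is, modulo $360^\circ$,
\begin{equation}
\theta-210^\circ\ \ \text{(even to odd edge)},\qquad
\theta-150^\circ\ \ \text{(odd to even edge)}. \label{ang}
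\end{equation}
Squares and negative rhombi thus become $60^\circ$ rhombi of reversed
orientation, and (\ref{ang}) gives their signed angles $-60^\circ$ and
$-120^\circ$. Positive rhombi collapse to segments and cover no area. For them
(\ref{ang}) gives $0$ at the obtuse corners and $-180^\circ$ at the acute ones.

The image of a tile contains no points of $H_+$ other than the images of its
corners. Almost every point of a small circle around $h$ has signed
multiplicity one. Averaging over the circle shows that the signed image angles
of all non-collapsed tiles, at all vertices with $h_+(v)=h$, add up to
$360^\circ$.

At a vertex $v$, each case of (\ref{ang}) occurs $\nu(v)/2$ times. The sum of
(\ref{ang}) and the triangle angles at $v$ is therefore
$360^\circ(1-\nu(v)/2)=360^\circ\ind(v)$. To discard the collapsed tiles we
must add $180^\circ$ for each acute corner of a positive rhombus. There are
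$2m_+(h)$ such corners above $h$, which gives (\ref{rule}).
\end{proof}

A label that is not occupied exactly once therefore forces a pin. For $E=0$,
the labels of one sign have density $\tau^2/(2\sqrt3\,\tau)$ in the physical
plane. Complete single occupation corresponds to the defect density
\begin{equation}
n_c=\frac{\tau}{\sqrt3}=\frac2{\sqrt3}-1\approx0.155 .
\end{equation}
We say that the defects have density $n$ if, for each square $Q$, the dilate
$\lambda Q$ contains $n|Q|\lambda^2+o(\lambda^2)$ of them as
$\lambda\to\infty$. The next theorem covers random as well as ordered tilings.

\begin{theorem}[Cages]\label{cage}
Suppose that the initial tiling has $E=0$ and defect density $n\ne n_c$. Then
the distance $d(r)$ from $r$ to the nearest pin is $o(|r|)$. Under arbitrary
hexagon flips, each defect stays forever in a bounded region determined by the
initial tiling. At all times $t$,
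\begin{equation}
|w_t(r)-w_0(r)|\le2d(r)/\tau. \label{frozen}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\lambda Q$ contains no pin for arbitrarily large $\lambda$. Let
$Q'$ be the concentric square of half the side. As $w_0=o(|r|)$, the set of
points with $h_\sigma\in i\sigma\tau\lambda Q'$ differs from $\lambda Q'$ only
within distance $o(\lambda)$ of its boundary. By (\ref{rule}), every label in
$i\sigma\tau\lambda Q'$ is then occupied exactly once. So $\lambda Q'$ contains
$n_c|Q'|\lambda^2+o(\lambda^2)$ defects, a contradiction. Covering the unit
circle by finitely many small squares $Q$ gives $d(r)=o(|r|)$.

The pin $p$ nearest to $r$ is a vertex at all times, so $w_t(p)=p^*$. Applying
(\ref{lip}) at times $0$ and $t$ gives (\ref{frozen}). If $b$ is an anchor at
time $t$ of a defect with label $h$, then
\[
\tau|b|\le|h|+|w_t(b)|\le|h|+|w_0(b)|+2d(b)/\tau=|h|+o(|b|).
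\]
The error term depends only on the initial tiling, so $|b|$ is bounded.
\end{proof}

Equation (\ref{frozen}) also shows that hexagon flips cannot relax phason
fluctuations whose amplitude is large compared with the spacing of the pins.
For dilute defects the atoms are confined too.

\begin{theorem}[Confinement of atoms]\label{dilute}
Suppose that $|v^*|\le W$ for all vertices of the initial tiling. Then every
hexagon flip that can ever occur lies within distance $R=60(W+1)$ of an initial
anchor. If the discs of radius $R$ about these anchors form only bounded
clusters, the in-plane displacement of every atom is bounded for all times.
\end{theorem}

\begin{proof}
Let $b$ be an anchor of a flipping hexagon, and $b_0$ an initial anchor of the
same defect. Choose $h\in H_+$ with $|h-i\tau b|\le1$. By (\ref{rule}), the
initial tiling has a pin or an anchor $v$ with $h_+(v)=h$. It satisfies
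$|v-b|\le(W+1)/\tau$. If $v$ is an anchor, this is the required bound on $b$.
If $v$ is a pin, it is still present, and (\ref{lip}) gives
$|b^*|\le W+(W+1)/\tau^2$. Conservation of the label then yields
\[
|b-b_0|=|b^*-b_0^*|/\tau\le2W/\tau+(W+1)/\tau^3<R-2 .
\]
A hexagon has diameter less than $2$, and a flip moves atoms only inside its
hexagon.
\end{proof}

For example, suppose that any $k$ cells of a unit square grid all contain an
anchor with probability at most $\varepsilon^k$, where
$\varepsilon<(4R+3)^{-2}$. There are at most $(4R+3)^{2k}$ chains of $k$ steps
between cells with overlapping discs, starting from a given cell. So the
clusters are almost surely bounded.

The exception in Theorem~\ref{cage} cannot be removed. Let $P$ be the regular
dodecagon with corners $\xi^k$. For generic $\gamma$, the points
$r\in\mathbb Z[\xi]$ with $r^*-\gamma\in P$ are the vertices of the shield
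tiling, which consists of triangles, squares and hexagons~\cite{gae,bg}. Its
vertices are at least a unit distance apart, and its edges join the pairs at
unit distance. Following Kalugin and Katz~\cite{kk}, we move the window.

\begin{theorem}[Sliding]\label{slide}
Let $\gamma$ follow a polygonal path with generic end points, which avoids
$\mathbb Z[\xi]$ and has no side parallel to a side of $P$. Then the shield
tiling changes by hexagon flips only, and a defect of sign $\sigma$ moves by
$i\sigma\Delta\gamma/\tau+O(1)$. The defect density is $n_c$. Repeating a
suitable closed path can carry any atom arbitrarily far in the plane.
\end{theorem}

\begin{proof}
No point crosses a corner of the window, and each bounded region of the plane
sees finitely many crossings. By symmetry, consider a crossing with
$u^*-\gamma=(1-s)+s\xi$, $0<s<1$. Then $u'=u-1+\xi$ has
$u'^*-\gamma=-[s+(1-s)\xi]$, on the opposite side of $P$. One of $u,u'$ enters
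as the other leaves. For the five vectors $e$ below, $(u+e)^*-\gamma$ lies on
the open segment between the two points listed.
\[
\begin{array}{c|ccccc}
e&-1&-\xi^2&\xi^{-1}-\xi^2&\xi^{-1}&\xi\\ \hline
s=0&0&\xi^{-2}&\xi^{-2}-\xi^{-1}&1-\xi^{-1}&1-\xi\\
s=1&\xi-1&\xi-\xi^2&\xi^3-\xi^2&\xi^3&0
\end{array}
\]
Each segment has both ends in $P$ and at least one end in its interior. So the
five points $u+e$ are vertices throughout the crossing. The same holds for the
points $u'-e$, by reversing signs and replacing $s$ by $1-s$.

Together these are eight points. They bound an octagon made of the rhombus
$u,u+\xi,u',u-1$ and a fan of a triangle, a square and a triangle at each of
$u$ and $u'$. While only $u$ is present, the rhombus and the fan at $u'$ form
a hexagon. This hexagon and the three polygons at $u$ are tiles, because each
of their points is at distance less than one from a corner. The crossing thus
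fills this hexagon with $u'$ and then empties the hexagon around $u$. All
corners of these tiles except $u$ lie strictly inside the window, so
simultaneous crossings involve different tiles.

Since $X^*=\gamma+O(1)$, conservation of the label gives the displacement.
Every vertex can be removed by moving $\gamma$, so there are no pins, and
$n=n_c$ by (\ref{rule}).

Now take a closed path that passes within $0.9$ of every point of the disc of
radius $5$. Every $u$ with $|u^*|\le4.1$ is then a flip site. Since
$q_1(u)-q_2(u)=2\tau^2u^*$, Lemma~\ref{bil} shows that $G$ joins any points of
$\Lambda_1$ and $\Lambda_2$ at distance at most $8.2\tau^2$. Two neighbours in
$\Lambda_1$ are both within $\tau+2\tau/\sqrt3<8.2\tau^2$ of the point of
$\Lambda_2$ nearest to their midpoint. Every point of $\Lambda_2$ is within
$2\tau/\sqrt3$ of $\Lambda_1$. Hence $G$ is connected. By (X), we can lead an
atom along any path in $G$ by choosing the vertical directions of the flips.
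\end{proof}

\section{Diffusion Constants and Flip Frequency}

We now turn to a periodic cell of area $A$, as used in simulations. Let $N$ be
the number of defects in the cell, and $I$ the sum of the indices. The cell has
$A\det(E+i\sigma\tau)/(2\sqrt3\,\tau)$ labels of sign $\sigma$, counted modulo
the periods. Summing (\ref{rule}) over them and over both signs gives
\begin{equation}
N+2I=N_0,\qquad N_0=\frac{\tau^2+\det E}{\sqrt3\,\tau}\,A. \label{count}
\end{equation}
In particular, there is a pin whenever $N\ne N_0$. The field
$\phi(v)=v^*-Ev$ is periodic. By (\ref{lip}), its variation over the vertices
is bounded by a constant that depends only on the cell.

We let the flips be driven by any stationary, irreducible Markov jump process
with detailed balance and finitely many states up to translation. Except in
Theorem~\ref{atoms}, the state may include further variables, such as
half-vacancies. For a planar quantity $Y$ we write
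$D_Y=\lim\av{|\Delta Y|^2}/4t$.

We use a standard inequality (see Ref.~\cite{dfgw}). Suppose that $\Delta Y$ is
a sum of increments $\delta Y$, attached to the transitions and odd under their
reversal. If these transitions occur at mean total rate $F$, then
\begin{equation}
\av{|\Delta Y|^2}\le F\,t\,\av{|\delta Y|^2}. \label{rev}
\end{equation}
Indeed, $\Delta Y$ is a martingale plus the time integral of the local drift.
Under time reversal $\Delta Y$ is odd and the integral is even, so the two are
uncorrelated. Hence $\av{|\Delta Y|^2}$ is at most the mean square of the
martingale, which is the right side of (\ref{rev}).

A hexagon flip moves its defect by $\ell=|1+\xi|/(2\sqrt3)$. If $\Gamma$ is the
mean flip frequency per defect, uncorrelated flips would give the diffusion
constant $D_0=\Gamma\ell^2/4$.

\begin{theorem}[Tile diffusion]\label{tile}
Allow only hexagon flips. If the cell contains a pin, and in particular if
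$N\ne N_0$, every defect has bounded displacement and diffusion constant zero.
In all cases, the diffusion constant of every defect satisfies
\begin{equation}
D\le\left(\frac{\tau+\|E\|}{\tau-\|E\|}\right)^2\frac{D_0}{N}. \label{fs}
\end{equation}
\end{theorem}

\begin{proof}
For defect $j$ put $\phi_j=X_j^*-EX_j$. Conservation of its label reads
$\Delta\phi_j=-(E+i\sigma_j\tau)\Delta X_j$, so that
\[
(\tau-\|E\|)\,|\Delta X_j|\le|\Delta\phi_j|\le(\tau+\|E\|)\,|\Delta X_j| .
\]
If $p$ is a pin, then $\phi(p)$ is constant and $\phi_j-\phi(p)$ is bounded.
This proves the first claim. In general, let $\bar\phi$ be the mean of the
$\phi_j$. Flips occur at total rate $N\Gamma$, and each changes $\bar\phi$ by
at most $(\tau+\|E\|)\ell/N$. By (\ref{rev}),
$D_{\bar\phi}\le(\tau+\|E\|)^2D_0/N$. Since $\phi_j-\bar\phi$ is bounded,
(\ref{fs}) follows.
\end{proof}

The flat sample of Ref.~\cite{rg} is tetragonal and has 14040 atoms in three
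periods. Its cell vectors are not listed there, but these data match the square
cell of side $12+7\sqrt3=\sqrt3/\tau^2$. For that cell $E$ has eigenvalues
$\pm\tau^4$, and Lemma~\ref{bil} gives $\sqrt3(\tau^{-6}-\tau^6)=4680$ atoms per
period. Equation (\ref{count}) gives $N_0=\sqrt3(\tau^{-3}-\tau^3)=90$. So
$D=0$ unless this cell holds exactly 90 defects, and then $D\le0.012\,D_0$.

Nor can a chain of hexagons, each sharing the rhombus of a filling with the
next, wind around such a cell. All its members have the same label. Winding
along a period $L$ would require $L^*=-i\sigma\tau L$, and hence
$\|E\|\ge\tau$.

When pair flips are allowed, their frequency alone limits the drift of the
phason field.

\begin{theorem}[Phason diffusion]\label{pair}
Allow both kinds of flips, and suppose that $N<N_0$ in all accessible states.
Let $F_p$ be the mean total rate of pair flips, and put
$\Psi=I^{-1}\sum_v\ind(v)\phi(v)$. The diffusion constant $D_\phi$ of the cell
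average of $\phi$ satisfies
\[
D_\phi\le\frac{F_p}4\left\langle\frac{|\Psi-\phi(a)|^2}{(I-1)^2}\right\rangle .
\]
The average is over pair flips with apex $a$, and $I,\Psi$ refer to the state
without the pair. In particular $D_\phi\le CF_p$, where $C$ depends only on the
cell, however fast the hexagon flips are.
\end{theorem}

\begin{proof}
By (\ref{count}), $I\ge1$ in all states. The weights in $\Psi$ sum to one, so
$\Psi$ differs from the average of $\phi$ by a bounded amount. By
Theorem~\ref{cons}, hexagon flips leave $\Psi$ unchanged. The creation of a
pair changes it by $(\Psi-\phi(a))/(I-1)$. Now apply (\ref{rev}).
\end{proof}

For the atoms we consider a flat sample, in which the state is the tiling and
whole columns move at once. The decoration is symmetric under $z\to-z$, so
upward and downward flips have equal rates. By (X), each flip then exchanges
its two chains with probability $1/2$, independently of the history of the
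tiling.

\begin{theorem}[Atomic diffusion]\label{atoms}
\emph{(a)} Let the cell contain $K$ atoms per period, and let $F$ be the mean
total flip rate. The diffusion constant along the periodic axis, averaged over
the atoms, is exactly
\[
D_z=\frac{\av{\Delta z^2}}{2t}=\frac{c^2F}{16K}.
\]
\emph{(b)} Allow only hexagon flips, in a cell with a pin. An atom has a
positive in-plane diffusion constant if and only if its component of the
periodically repeated graph $G$ is infinite. Otherwise its in-plane
displacement is bounded.
\end{theorem}

\begin{proof}
(a) The height of an atom is a martingale with steps $\pm c/4$. Each flip moves
two of the $K$ chains, so $\av{\Delta z^2}=(c/4)^2\,2Ft/K$.

(b) Because of the pin, $\phi$ is bounded for all times. So only finitely many
tilings are accessible, and an atom with address $q$ is within a bounded
distance of $(1\pm\tau^2E)^{-1}q$. A finite component therefore gives a bounded
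displacement.

The tiling and the address modulo periods form a finite reversible Markov
chain. The displacement is thus a martingale plus the change of a bounded
function of the state. If the diffusion constant vanishes, the martingale is
constant and the displacement is bounded. But the atom can cross any bond of
$G$ at its address. To do so, bring the tiling to a state in which that flip is
possible, using only directions that keep all addresses, and then perform the
exchanging flip. In an infinite component the displacement is therefore
unbounded, and the diffusion constant is positive.
\end{proof}

If two bonds of $G$ meet, say $q_1(u)=q_1(u')$, then
$q_2(u')-q_2(u)=2\tau^2(u-u')^*$ is a non-zero vector of $\Lambda_2$. Hence
$|u^*-u'^*|\ge2+\sqrt3$. As long as the flip sites span less than this in
perpendicular space, every moving atom remains in its own column. It then
alternates between two in-plane positions of a jagged column and the straight
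position between them, up to the slight shifts, while it diffuses freely along
the axis.

\section{Discussion and Conclusions}

The back-and-forth motion seen in Ref.~\cite{rg} has a geometrical cause.
Hexagon flips tie each defect to a level set of $h_\sigma$, and the pins keep
this level set bounded. Longer simulations of these flips would not reveal tile
diffusion. The only exception is complete filling of the labels, where the
defects move collectively with a diffusion constant at most of order $1/N$.

Catalysts do not change this. In a thick sample, a half-vacancy that passes
through a layer performs a flip in that layer, so the conservation laws hold
layer by layer. Layers that differ only by hexagon flips have the same pins,
which then run through the sample as straight lines. By (\ref{frozen}), the
resulting loss of periodicity is bounded independently of the thickness.

The results also help to separate the mechanisms. Under the conditions of
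Theorem~\ref{dilute}, any long-range transport in the plane must come from pair
flips or from processes outside the flip model, such as ordinary vacancy jumps.
By Theorem~\ref{pair}, phason diffusion is limited by the flips that cost $5.4$
per period, and not by those with barrier $0.5$. A simulation can test this by
monitoring the labels and the indices.

Dodecagonal vertex sets have been constructed as midpoints of two auxiliary
lattices rotated by $30^\circ$, most recently in Ref.~\cite{ryz}.
Lemma~\ref{bil} is related to that idea. Here the two lattices are the atomic
layers themselves, and the description holds for every tiling, which is what
makes it useful for the dynamics.

Our theorems concern the flip model, and not Newton's equations for a
particular potential. They do not restrict systems in which pair flips, or the
moves through egg-shaped hexagons seen in soft matter~\cite{ulu}, are frequent.
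For atoms, we have proved confinement when defects are dilute and the
possibility of unbounded transport at $n_c$. We have not determined at which
intermediate densities the graph $G$ percolates in equilibrium, nor whether the
in-plane diffusion constant then stays positive as the cell grows.

\end{document}
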